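\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\HS}{{\sf H}_S}
\newcommand{\oo}{{\sf o}}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp bubbling estimates in space forms]{Sharp stability with bubbling for hypersurfaces with almost constant curvature in space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

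\begin{document}

\begin{abstract}
We prove sharp stability estimates for the Alexandrov Soap Bubble Theorem in space forms, with no touching ball condition and no other assumption against bubbling. If the curvature function $H_k^{1/k}$ of a closed embedded hypersurface of bounded size is $\de$-close to a constant in $L^{n-1}$, then the enclosed domain contains disjoint equal balls which account for its volume and its perimeter up to $O(\de)$.

We find the optimal order of the Hausdorff distance from these balls for every $k$ and every $n\geq 3$. For the mean curvature it is $\de\log(1/\de)$ if $n=3$ and $\de^{1/(n-2)}$ if $n\geq4$. When there is only one ball, the distance is $O(\de)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Our starting point is the following classical result \cite{Al}.

\medskip
\noindent{\bf Alexandrov theorem}: {\em a closed connected $C^2$ hypersurface of constant mean curvature, embedded in $\RR^n$, in $\mathbb H^n$ or in the open hemisphere $\mathbb S^n_+$, is a distance sphere.}
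\medskip

We write $\mathbb M^n_+$ for any of these three spaces. The theorem also holds for other elliptic functions $\HS$ of the principal curvatures of the hypersurface $S$. Extending \cite{CV1,CV2}, Ciraolo, Roncoroni and Vezzoni \cite[Theorem 1.1]{CRV} gave it a quantitative form: if $S$ satisfies a two-sided touching ball condition of radius $\rho$ and $\osc(\HS)$ is small, then $S$ lies between concentric spheres whose radii satisfy
\begin{equation}\label{CRV}
R-r\leq C\osc(\HS),
\end{equation}
where $C$ depends on $n$, $\rho$ and the area of $S$. For the mean curvature in $\RR^n$, sharp estimates of proximity to one sphere are known under several other hypotheses, and for integral deviations \cite{KM,MP,GP1,FZ}; for $n=3$ a suitable area bound suffices \cite{JMOS,BZ}. In space forms, integral deviations are treated in \cite{Sc}, with H\"older rates and with constants depending on curvature bounds.

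Without such hypotheses $S$ may bubble, that is, it may consist of several almost tangent spheres joined by small necks. The first quantitative description of this phenomenon is due to Ciraolo and Maggi \cite{CM}. Julin and Niinikoski \cite{JN} treated $L^{n-1}$ deviations $\de$ of the mean curvature in $\RR^n$. They estimated the distance from a union of spheres and the error in the perimeter by $\de^{1/(n+1)^3}$, and they asked for the sharp exponent. H\"older estimates for weaker deviations, of $L^1$ type, are proved in \cite{Po} and, for higher order mean curvatures, in \cite{GMPP}; see also the compactness theorems in \cite{MS,Sa}. As the recent account in \cite{GP2} points out, sharp rates have not been available when bubbling is allowed. We determine them here.

Let $n\geq3$ and $m=n-1$. Let $H_j$ be the $j$-th elementary symmetric function of the principal curvatures of $S$, divided by $\binom mj$. We take as $\HS$ one of the following functions:
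\begin{enumerate}
\item[i)] the mean curvature $H_1$, with no sign condition (here $k=1$, $l=0$);
\item[ii)] $H_k^{1/k}$, where $2\leq k\leq m$ and $H_k>0$ on $S$ (here $l=0$);
\item[iii)] $(H_k/H_l)^{1/(k-l)}$, where $1\leq l<k\leq m$ and $H_k>0$ on $S$.
\end{enumerate}
In cases i) and ii), $\|\cdot\|$ may be either the norm of $L^{n-1}(S)$ or that of $L^\infty(S)$. In case iii) it is the norm of $L^\infty(S)$. We set
$$
\omega_k(\de)=
\begin{cases}
\de^{1/(m-k)} & \mbox{if } k<m/2,\\
\de^{2/m}\log(1/\de) & \mbox{if } k=m/2,\\
\de^{2/m} & \mbox{if } m/2<k<m,\\
\de & \mbox{if } k=m.
\end{cases}
$$
Below, $B_t(z)$ is an open geodesic ball, $|\cdot|$ denotes volume or area, and $d_{\mathcal H}$ is the Hausdorff distance.

\begin{theorem}\label{main}
Let $0<r_0\leq D$, with $D<\pi/2$ in the spherical case, and let $h$ be the mean curvature of a sphere of radius $r_0$. Let $S=\pa\Omega$ be a closed connected $C^2$ hypersurface embedded in $\mathbb M^n_+$, with $\overline\Omega$ contained in a ball $B_D(\oo)$. There exist $\ep,C>0$ such that if $0<\de\leq\ep$ and
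\begin{equation}\label{hyp}
\|\HS-h\|\leq\de,
\end{equation}
then there are points $z_1,\dots,z_N$ and radii $r\leq R$ such that the balls $B_r(z_i)$ are pairwise disjoint and
\begin{gather}
U:=\bigcup_{i=1}^N B_r(z_i)\subset\Omega\subset\bigcup_{i=1}^N\overline B_R(z_i),\label{incl}\\
|r-r_0|+|\Omega\setminus U|+\big||S|-|\pa U|\big|\leq C\de,\label{linear}\\
R-r+d_{\mathcal H}(S,\pa U)\leq C\omega_k(\de).\label{haus}
\end{gather}
If $N=1$, then $R-r\leq C\de$. The constants $\ep$ and $C$ depend only on $n$, $D$ and a lower bound for $r_0$.
\end{theorem}

For the mean curvature in $\RR^n$ the diameter is controlled by the area and $h$ (see \cite{To}). Together with Proposition \ref{sharp} below, the theorem therefore answers the question of \cite{JN} for connected boundaries. The sharp rate is $\de$ for the perimeter. For the distance it is $\de\log(1/\de)$ if $n=3$ and $\de^{1/(n-2)}$ if $n\geq4$.

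The theorem also shows how little is needed to exclude bubbling.

\begin{corollary}\label{main2}
In Theorem \ref{main} we have $N=1$, and hence $R-r\leq C\de$, in each of the following cases, where $C'$ has the same dependence as $C$:
\begin{enumerate}
\item[(a)] $|S|<2|\pa B_{r_0}|-C'\de$;
\item[(b)] $S$ satisfies an interior touching ball condition of radius $C'\omega_k(\de)$;
\item[(c)] $k=n-1$.
\end{enumerate}
\end{corollary}

One may take $h=\max\HS$ and $\de=\osc(\HS)$; the point of $S$ farthest from $\oo$ shows that then $r_0\leq D$. Thus \eqref{CRV} holds with no exterior ball, with an interior ball whose radius tends to zero with the oscillation, and with a constant independent of that radius. The linear estimates are optimal (Remark \ref{rem}), and so is \eqref{haus}:

\begin{proposition}\label{sharp}
Fix the space form, a function $\HS$ with $k<m$, and $r_0<D/2$. There is $c>0$ such that, for every small $\de>0$, some smooth $S=\pa\Omega$ satisfies the hypotheses of Theorem \ref{main} with the $L^\infty$ norm, while
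$$
\max_{p\in S}d(p,U)\geq c\,\omega_k(\de)
$$
for every union $U\subset\Omega$ of disjoint balls with a common radius $r\geq 3r_0/4$.
\end{proposition}

Two features of \cite{CRV} are not recovered. That paper allows general concave functions of the principal curvatures, whereas we use the Minkowski formulas and so treat only i)--iii). We do not know whether the touching ball condition can be removed for a general elliptic concave function. Moreover, in the hemisphere our constants depend, through $D$, on the distance of $S$ from the equator. In $\RR^n$ and $\mathbb H^n$ the hypotheses of \cite{CRV} bound both $D$ and $h$.

We do not use moving planes. We start from the method of Montiel and Ros \cite{MR}, which was made quantitative in \cite{JN}. In particular, for the mean curvature in $\RR^n$, estimate \eqref{steiner} and the bound on $|S\setminus G|$ in \eqref{bad} are essentially contained in \cite[Section 3]{JN}. The sharp rates come from two further steps.

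First, a suitable function of the distance from $S$ solves an eikonal equation exactly, and a linear elliptic equation up to a measure of mass $O(\de)$. We remove this measure and apply to the resulting function the $P$-function of Weinberger \cite{We}, in its version for space forms \cite{CV3}; compare the use of the torsion function in \cite{CM,MP}. This gives an error $O(\sqrt\de)$, which improves to $O(\de)$ because the linearized $P$-function is harmonic. Second, we estimate the necks by touching them from outside with cylinders over a modified catenoid profile. Measuring contact sets is the Alexandrov--Bakelman--Pucci technique, used in related ways in \cite{Alm,KM,Sav}. Here the Jacobian is controlled by the Newton tensors.

Section \ref{s2} sets up the method and Section \ref{s3} contains the local estimates. In Section \ref{s4} we find the balls and prove \eqref{linear}. Section \ref{s5} deals with the necks, and Section \ref{s6} concludes the proofs.

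The three geometries are treated together. We denote the metric by $g$, the distance by $d$ and the sectional curvature by $K\in\{0,-1,1\}$. Accordingly $\sn t$ is $t$, $\sinh t$ or $\sin t$, and
$$
\cs=\sn',\qquad \ct=\cs/\sn,\qquad \Psi(t)=\int_0^t\sn s\,ds,\qquad h=\ct r_0 .
$$
By conformal coordinates at a point we mean coordinates centered there in which $g=(1+K|x|^2/4)^{-2}dx^2$.

\section{The method of the parallel hypersurfaces}\label{s2}
In Sections \ref{s2}--\ref{s5} we assume that $S$ is smooth and satisfies the hypotheses of Theorem \ref{main}. Positive constants $c,C$ depend only on $n$, $D$ and the lower bound for $r_0$, and $\ep$ is small in terms of the same data. We write $o(1)$ for a quantity tending to $0$ with $\de$, uniformly once these data are fixed. Note that $c\leq h\leq C$. We put
$$
e=|\HS-h| .
$$

The function $q_z=\Psi(d(z,\cdot))$ satisfies
\begin{equation}\label{q}
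\nabla^2q_z=(1-Kq_z)g,\qquad |\nabla q_z|^2=2q_z-Kq_z^2 .
\end{equation}
Let $V=1-Kq_\oo$. Then $\Delta q_\oo=nV$, $\Delta V=-nKV$, and $c\leq V\leq C$ on $\overline\Omega$.

Let $\nu$ be the outer normal of $S$, $A=\nabla\nu$ the shape operator and $\kappa_1,\dots,\kappa_m$ its eigenvalues. Let $\sigma_j$ be the elementary symmetric functions and $T_j=\pa\sigma_{j+1}/\pa A$ the Newton tensors. We use the following standard facts \cite{MR,BC}. The tensors $T_j$ are divergence free, $\tr T_j=(m-j)\sigma_j$, $\tr(T_jA)=(j+1)\sigma_{j+1}$, and the Minkowski formulas hold:
\begin{equation}\label{mink}
\int_S VH_{j-1}=\int_S H_j\,\pa_\nu q_\oo,\qquad 1\leq j\leq m .
\end{equation}
The hypersurface $S$ is connected and has a point where $A>0$. Hence $H_k>0$ implies that $H_1,\dots,H_k$ and $T_0,\dots,T_{k-1}$ are positive. By Newton's inequalities the ratios $H_j/H_{j-1}$, $1\le j\leq k$, are then nonincreasing in $j$, so that $H_j^{1/j}\geq\HS$. In all three cases we obtain
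\begin{equation}\label{lower}
H_1\geq h-e,\qquad H_j\geq h^j-Ce\quad(0\leq j\leq k).
\end{equation}

On $\overline\Omega$ we define
$$
u=d(\cdot,S),\qquad \varphi=(r_0-u)_+,\qquad w=\Psi(\varphi),\qquad \mu=\Delta w+nKw-n,
$$
where $\mu$ is understood as a distribution in $\Omega$. If $\Omega=B_{r_0}(z)$, then $w=q_z$ and $\mu=0$. In general we still have
\begin{equation}\label{eik}
|\nabla w|^2=2w-Kw^2\quad\mbox{a.e. in }\Omega .
\end{equation}
Let $\tau(p)\leq D$ be the radius of the largest ball in $\Omega$ touching $S$ at $p$. The map $(p,t)\mapsto\exp_p(-t\nu)$, $0<t<\tau(p)$, is a diffeomorphism onto the complement in $\Omega$ of the cut locus, which is a closed null set. Its Jacobian satisfies
\begin{equation}\label{jac}
J(p,t)=\prod_{i=1}^m(\cs t-\kappa_i\sn t)\leq(\cs t-H_1\sn t)^m\leq\Big(\frac{\sn((r_0-t)_+)}{\sn r_0}+Ce\Big)^m .
\end{equation}

\begin{lemma}\label{lmu}
The distribution $\mu$ is a finite measure. Its negative part is absolutely continuous, and for all $t>0$
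\begin{equation}\label{muminus}
\int_{\{u<t\}}(\mu^-)^m\leq Ct\int_Se^m .
\end{equation}
Moreover $\int_\Omega V\,d\mu=F\sn r_0$, where $F=\int_S(V-h\,\pa_\nu q_\oo)$.
\end{lemma}

\begin{proof}
The function $u$ is smooth near $S$ and locally semiconcave in $\Omega$, and $w$ is a nonincreasing $C^{1,1}$ function of $u$. So $w$ is locally semiconvex, and $\mu$ is a finite measure with nonnegative singular part.

Off the cut locus $\Delta u=\pa_t\log J$. For $t<r_0$ the addition formulas give
$$
\mu=-\sn(r_0-t)\Delta u-m\cs(r_0-t)=\sn r_0\sum_{i=1}^m\frac{\kappa_i-h}{\cs t-\kappa_i\sn t}\geq m\sn r_0\,\frac{H_1-h}{\cs t-H_1\sn t}.
$$
The last step is Jensen's inequality: the summand is a convex function of $\kappa_i<\ct t$, because $h<\ct t$. By \eqref{lower} and \eqref{jac}, $(\mu^-)^mJ\leq Ce^m$. For $t>r_0$ we have $\mu=-n$ and $J\leq Ce^m$. This proves \eqref{muminus}.

Finally, $w=\Psi(r_0)$ and $\pa_\nu w=\sn r_0$ on $S$. Green's formula gives
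$$
\int_\Omega V\,d\mu=\int_S\big(V\sn r_0+K\Psi(r_0)\pa_\nu q_\oo\big)-\int_S\pa_\nu q_\oo=F\sn r_0,
$$
since $1-K\Psi=\cs$.
\end{proof}

We shall use the notation
$$
\Theta=e^m+\sum_{j=0}^{k-1}H_j\geq1,\qquad T=\sum_{j=0}^{k-1}T_j .
$$

\begin{lemma}\label{lint}
We have $|S|\leq C$ and $\|e\|_{L^m(S)}+\|\mu^-\|_{L^m(\Omega)}+|\mu|(\Omega)\leq C\de$. For every measurable $\Sigma\subset S$,
\begin{equation}\label{Theta}
\int_\Sigma(\Theta+|H_k|)\leq C(|\Sigma|+\de).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{hyp}, $\int_Se^j\leq\de(1+|S|)$ for $1\leq j\leq m$. We claim that
\begin{equation}\label{Hk}
\int_S|H_k-h^k|\leq C\de(1+|S|).
\end{equation}
In cases i) and ii) this follows from $|H_k-h^k|\leq C(e+e^k)$. In case iii) let $a_j=H_j/(h-\de)^j$, so that $a_l\leq a_k\leq(1+C\de)a_l$. The sequence $a_0,\dots,a_k$ is log-concave, and hence $1=a_0\leq\dots\leq a_l\leq a_{k-1}$. By \eqref{mink},
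$$
\int_SV(a_l-a_{l-1})\leq\int_SV(a_{k-1}-a_{l-1})=(h-\de)\int_S(a_k-a_l)\pa_\nu q_\oo\leq C\de\int_Sa_l .
$$
In the same way $\int_SV(a_j-a_{j-1})\leq C\int_S(a_{j+1}-a_j)$ for $1\leq j<l$. Summing, $\int_S(a_l-1)\leq C\de\int_Sa_l$. Hence $\int_S(a_l-1)\leq C\de|S|$, and \eqref{Hk} follows.

Now write \eqref{mink} as
\begin{equation}\label{mink2}
\int_SV(H_{j-1}-h^{j-1})+h^{j-1}F=\int_S(H_j-h^j)\pa_\nu q_\oo .
\end{equation}
For $j=k$, \eqref{lower} and \eqref{Hk} give $F\leq C\de(1+|S|)$. On the other hand $F=\int_SV-nh\int_\Omega V\geq c|S|-C$. Thus $|S|\leq C$, $F\leq C\de$ and $\|e\|_{L^m}\leq C\de$. Lemma \ref{lmu} now yields the bounds on $\mu$, and also $|F|\leq C\de$. By \eqref{lower}, \eqref{mink2} and downward induction, $\int_S|H_j-h^j|\leq C\de$ for all $j\leq k$. This implies \eqref{Theta}.
\end{proof}

The next lemma replaces a bound on the curvatures at points where $S$ is touched from outside.

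\begin{lemma}\label{lalg}
The following statements hold at every point of $S$.
\begin{enumerate}
\item[(a)] If $0\leq t\leq2$, $\lambda\geq0$, $\xi$ is a unit tangent vector and $X=I+tA+\lambda\,\xi\otimes\xi\geq0$, then
$$
\det X\leq C\big(\Theta+\lambda^{m-k+1}T(\xi,\xi)\big).
$$
\item[(b)] If $A\geq bI$ and $|b-h|\leq c$, then $\det(A-bI)\leq C(|b-h|+e)^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B=I+tA$, $\alpha=\sigma_{k-1}(B)$ and $\beta=T_{k-1}(B)(\xi,\xi)$. The quantities $\sigma_j(B)$ and $T_j(B)$ are combinations, with positive constant coefficients, of the $t^iH_i$ and of the $t^iT_i$ with $i\leq j$. Hence $1\leq\alpha\leq C\Theta$ and $0<\beta\leq CT(\xi,\xi)$. We have $H_k\leq C(1+e^k)$ in cases i) and ii), and $H_k\leq\HS H_{k-1}\leq CH_{k-1}$ in case iii). Therefore
$$
\sigma_k(X)=\sigma_k(B)+\lambda\beta\leq C\max\{\alpha,\lambda\beta,e^k\}.
$$
Moreover $\sigma_{k-1}(X)=\alpha+\lambda T_{k-2}(B)(\xi,\xi)\geq\alpha$, where $T_{-1}=0$. Also $\sigma_{k-1}(X)\geq\beta$, since $X\geq0$ and $\beta$ is $\sigma_{k-1}$ of the compression of $X$ to $\xi^\perp$. The inequalities of Newton and Maclaurin give
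$$
\det X\leq C\sigma_k(X)\Big(\frac{\sigma_k(X)}{\sigma_{k-1}(X)}\Big)^{m-k},\qquad \det X\leq C\sigma_k(X)^{m/k}.
$$
According as the maximum above is $\alpha$, $\lambda\beta$ or $e^k$, we find that $\det X$ is at most $C\alpha$, $C\lambda^{m-k+1}\beta$ or $Ce^m$.

(b) We may assume $b\geq h/2$. In cases i) and ii), Maclaurin's inequalities give
$$
H_k(A)=\sum_{j=0}^k\binom kj b^{k-j}H_j(A-bI)\geq\big(b+\det(A-bI)^{1/m}\big)^k,
$$
which is enough. In case iii) let $b+s$ be the largest principal curvature. The function $\HS$ is increasing in each $\kappa_i$ on the positive cone, so
$$
\HS\geq b\Big(\frac{mb+ks}{mb+ls}\Big)^{1/(k-l)} .
$$
As $\HS-b\leq|b-h|+e$ is small, we get $s\leq C(|b-h|+e)$.
\end{proof}

\section{Local quantitative estimates}\label{s3}
We begin with a density estimate.

\begin{lemma}\label{ldens}
If $x\in\overline\Omega$ and $0<s\leq1/2$, then $|B_s(x)\setminus\overline\Omega|\leq C\int_{S\cap B_{2s}(x)}\Theta$.
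\end{lemma}

\begin{proof}
Let $y\in B_s(x)\setminus\overline\Omega$ and let $p$ be a point of $S$ nearest to $y$. Then $p\in B_{2s}(x)$, $y=\exp_p(t\nu)$ with $0<t<s$, and $I+A/\ct t\geq0$ at $p$. At such a pair $(p,t)$ the Jacobian of the normal exponential map is $(\cs t)^m\det(I+A/\ct t)\leq C\Theta$, by Lemma \ref{lalg}(a). The area formula concludes the proof.
\end{proof}

We shall use twice the following consequence of Taylor's formula:
\begin{equation}\label{taylor}
0\leq\Xi\leq C\ \mbox{ and }\ |\nabla^2\Xi|\leq C\ \mbox{ in }B_c(x)\quad\Longrightarrow\quad|\nabla\Xi(x)|^2\leq C\,\Xi(x).
\end{equation}
The next lemma says that a small neck between two balls cannot be much wider than the gap between them.

\begin{lemma}\label{lgap}
There is a constant $c_0>0$ with the following property. Let $B_s(z_1)$ and $B_s(z_2)$ be disjoint balls contained in $\Omega$, with $s\geq r_0/4$. If $x\in\Omega$, $u(x)\leq c_0$ and $d(x,z_i)\leq s+b$ for $i=1,2$, where $b\geq0$, then $u(x)\leq Cb$.
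\end{lemma}

\begin{proof}
Let $a=u(x)>0$. We may assume that $b/a$ is smaller than a suitable constant and that $d(x,z_1)\geq s$. The function $\Xi=d(\cdot,z_1)+d(\cdot,z_2)-2s$ is nonnegative and $\Xi(x)\leq2b$. Let $p\in S$ satisfy $d(p,x)=a$. By \eqref{taylor}, $\Xi(p)\leq C(b+a^2)$. Since $d(p,z_2)\geq s$, for $c_0$ small we get
$$
d(p,z_1)-s\leq C(b+a^2)\leq a/8 .
$$
The function $v=u+d(\cdot,z_1)-s$ is $2$-Lipschitz, and it is nonnegative in $B_s(z_1)$. Where $\varphi>0$ we have $\Delta u=-(\mu+m\cs\varphi)/\sn\varphi$. Hence, weakly,
$$
\Delta v\leq C+C\mu^-\quad\mbox{in }B_s(z_1)\cap B_{3a}(x).
$$
Move $x$ and $p$ by a distance $a/4$ towards $z_1$, and call $x'$ and $p'$ the resulting points. Then $v(x')\geq a/2$ and $v(p')\leq C(b+a^2)$. Both points lie in the convex set $\overline B_{s-a/8}(z_1)\cap\overline B_{2a}(x)$.

Since $m>n/2$, we may apply the weak Harnack inequality \cite[Theorem 8.18]{GT} along a chain of boundedly many balls of radius $a/32$ centered on the segment from $p'$ to $x'$. Using \eqref{muminus}, we obtain
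$$
a\leq C\big(v(p')+a^2+a^{2-n/m}\|\mu^-\|_{L^m(\{u<4a\})}\big)\leq C(b+a^2+a\de).
$$
For $c_0$ and $\ep$ small this gives $a\leq Cb$.
\end{proof}

From now on we fix $\eta=\min\{r_0,c_0\}/100$, and we set
$$
\Pi(x)=\int_\Omega d(x,y)^{2-n}\,d\mu^+(y).
$$
By Lemma \ref{lint}, $\|\Pi\|_{L^1(\Omega)}\leq C\de$. The following proposition is the source of the linear rate.

\begin{proposition}\label{ploc}
Let $x_0\in\Omega$ satisfy $\varphi(x_0)\leq3\eta$. Then there is $z\in B_{4\eta}(x_0)$ such that
\begin{equation}\label{loc}
-C\de\leq q_z-w\leq C(\de+\Pi)\quad\mbox{a.e. in }B_{r_0-9\eta}(z)\subset\Omega .
\end{equation}
\end{proposition}

\begin{proof}
Let $B^j=B_{r_0-4\eta-j\eta/4}(x_0)$, $0\leq j\leq4$. These balls are convex and compactly contained in $\Omega$.

\emph{Step 1: removing $\mu$.} The operator $-\Delta-nK$ is uniformly coercive on $B^0$ with Dirichlet conditions; for $K=1$ this is because $D<\pi/2$. Its Green function $\mathcal G$ satisfies $0\leq\mathcal G\leq Cd^{2-n}$ and $|\nabla\mathcal G|\leq Cd^{1-n}$. The function $v=w+\mathcal G\mu$ solves $\Delta v+nKv=n$ in $B^0$, so it is smooth. By Lemma \ref{lint}, and since $m>n/2$,
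\begin{equation}\label{vw}
\|v-w\|_{W^{1,1}(B^0)}\leq C\de,\qquad -C\de\leq v-w\leq C\,\Pi .
\end{equation}
Interior estimates give $\|v\|_{C^1(B^1)}\leq C$. Thus $v-w$ is uniformly Lipschitz in $B^1$, and so $v-w=o(1)$ there. By \eqref{eik} and \eqref{vw}, the function
$$
P=|\nabla v|^2-2v+Kv^2
$$
satisfies $\|P\|_{L^1(B^1)}\leq C\de$.

\emph{Step 2: an estimate of order $\sqrt\de$.} The tensor $E=\nabla^2v-(1-Kv)g$ is trace free, and it is a Codazzi tensor by the Ricci identity. Hence $\dv E=0$ and $\Delta E=nKE$. Moreover
$$
\nabla P=2E\nabla v,\qquad\Delta P=2|E|^2 .
$$
Testing the last identity with a cut-off function gives $\int_{B^2}|E|^2\leq C\de$. By interior estimates $|E|\leq C\sqrt\de$ in $B^3$. The formula for $\nabla P$ then gives $|P|\leq C\sqrt\de$ in $B^3$.

In particular $v(x_0)=\Psi(\varphi(x_0))+o(1)$ and $|\nabla v(x_0)|=\sn\varphi(x_0)+o(1)$. So there is a point $z'$, at distance $\varphi(x_0)$ from $x_0$, such that $v-q_{z'}$ and its gradient are $o(1)$ at $x_0$. By \eqref{q}, for every point $y$,
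\begin{equation}\label{ode}
\nabla^2(v-q_y)+K(v-q_y)g=E .
\end{equation}
Integrating along the geodesics from $x_0$, we find $v-q_{z'}=o(1)$ in $B^3$. Therefore $v$ has a local minimum point $z$ with $d(z,z')=o(1)$ and $v(z)=o(1)$. Since $P(z)=-v(z)(2-Kv(z))$, we have $|v(z)|\leq C\sqrt\de$. Let $f=v-q_z$. Then $\nabla f(z)=0$, and integrating \eqref{ode} along the geodesics from $z$ gives
$$
|f|+|\nabla f|\leq C\sqrt\de\quad\mbox{in }B^3 .
$$

\emph{Step 3: the linear estimate.} By \eqref{q},
$$
P=2L+|\nabla f|^2+Kf^2,\qquad\mbox{where }L=g(\nabla q_z,\nabla f)-(1-Kq_z)f .
$$
Hence $\|L\|_{L^1(B^3)}\leq C\de$. By \eqref{q} and \eqref{ode}, $\nabla L=E\nabla q_z$. The function $L$ is harmonic, because $E$ is trace free and divergence free and $\nabla^2q_z$ is a multiple of $g$. It follows that $\|L\|_{C^2(B^4)}\leq C\de$. Also $\nabla L(z)=0$. Along a unit speed geodesic from $z$ we thus have, within $B^4$,
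$$
|f''+Kf|\sn t=|L'|\leq C\de\,t,\qquad |f(0)|=|L(z)|\leq C\de,\qquad f'(0)=0 .
$$
So $|f|\leq C\de$ in $B^4\supset B_{r_0-9\eta}(z)$, and \eqref{loc} follows from \eqref{vw}.
\end{proof}

For such a point $z$ we put $\chi_z=d(z,\cdot)-\varphi$. The function $q_z-w$ is uniformly Lipschitz, and by \eqref{loc} its $L^1$ norm is at most $C\de$. Hence, in $B_{r_0-9\eta}(z)$,
\begin{equation}\label{chi}
\chi_z=o(1),\qquad\mbox{and}\qquad -C\de\leq\chi_z\leq C(\de+\Pi)\ \mbox{ a.e. outside }B_{\eta/2}(z).
\end{equation}

\section{Global approximation by disjoint balls}\label{s4}
Let $G=\{p\in S:\tau(p)\geq r_0-\eta\}$. In this section we prove the following result.

\begin{theorem}\label{tglob}
There are a radius $r=r_0-C_0\de$, with $C_0$ a constant, and points $z_1,\dots,z_N$, with $1\leq N\leq C$, having the following properties. Each $z_i$ satisfies \eqref{chi}, and $\{\varphi\leq3\eta\}\subset\bigcup_iB_{4\eta}(z_i)$. The balls $B_r(z_i)$ are pairwise disjoint, their closures lie in $\Omega$, and their union $U$ satisfies \eqref{linear}. Moreover, if
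$$
\varrho=\min_i d(\cdot,z_i)-r,\qquad M=\max_{\overline\Omega}\varrho>0,
$$
then
\begin{equation}\label{bad}
|S\setminus G|+\int_S\varrho\leq C\de,\qquad M=o(1),\qquad u\leq CM\ \mbox{ on }\overline\Omega\setminus U .
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the balls.} We choose the centers one at a time. If a point of $\{\varphi\leq3\eta\}$ lies outside the balls $B_{r_0-9\eta}(z_i)$ already chosen, we apply Proposition \ref{ploc} to it and obtain a new center. The centers are at least $r_0-13\eta$ apart, so the process stops after $N\leq C$ steps. For the moment we allow $N=0$. By \eqref{chi}, $\{\varphi\leq3\eta\}\subset\bigcup_iB_{4\eta}(z_i)$.

By \eqref{chi} and continuity, $u\geq r_0-\eta-C\de$ on $\pa B_\eta(z_i)$. The balls of this radius centered on $\pa B_\eta(z_i)$ lie in $\Omega$, and they cover $\overline B_r(z_i)$ if $C_0$ is large. Again by \eqref{chi}, $u\leq11\eta$ on $\pa B_{r_0-10\eta}(z_i)$. Hence
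\begin{equation}\label{usmall}
u(x)\leq22\eta<c_0\quad\mbox{if }x\in\overline\Omega\mbox{ and }r_0-10\eta\leq d(x,z_i)\leq r_0+\eta .
\end{equation}

Suppose that $d(z_i,z_j)=2s<2r$ for some $i\neq j$, and note that $s\geq r_0/4$. If $s<r_0-10\eta$, consider the point of the segment $z_iz_j$ at distances $s+\eta$ and $s-\eta$ from its ends. There $\chi_{z_i}$ and $\chi_{z_j}$ are both $o(1)$ and differ by $2\eta$, which is impossible. If $s\geq r_0-10\eta$, the midpoint of the segment lies in $\Omega$ and satisfies \eqref{usmall}. This contradicts Lemma \ref{lgap} with $b=0$. So the balls $B_r(z_i)$ are disjoint.

\emph{Step 2: area and volume.} Let $\gamma$ be a fixed smooth function on $[0,r_0]$, and let $\beta(s)=(\sn s)^{-n}\int_0^s\gamma\sn^m$. The function $\beta$ is Lipschitz and $\beta'\sn+n\beta\cs=\gamma$. Hence
$$
\dv(\beta(\varphi)\nabla w)=\beta(\varphi)\mu+\gamma(\varphi).
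$$
By the divergence theorem and Lemma \ref{lint},
\begin{equation}\label{steiner}
\int_\Omega\gamma(\varphi)=\frac{|S|}{\sn^mr_0}\int_0^{r_0}\gamma\sn^m+O(\de).
\end{equation}
Take $\gamma\geq0$, not identically zero and supported in $(\eta/2,\eta)$. Then $\gamma(\varphi)$ is a Lipschitz function of $w$ and vanishes outside the balls $B_{4\eta}(z_i)$. By \eqref{loc}, the left-hand side of \eqref{steiner} is $N|\mathbb S^m|\int_0^{r_0}\gamma\sn^m+O(\de)$. Therefore $|S|=N|\pa B_{r_0}|+O(\de)$. Taking $\gamma=1$ we get $|\Omega|=N|B_{r_0}|+O(\de)$, and \eqref{linear} follows.

If $N=0$, then $|S|+|\Omega|\leq C\de$, which contradicts Lemma \ref{ldens} and \eqref{Theta}. So $N\geq1$.

\emph{Step 3: the first estimate in \eqref{bad}.} With the first choice of $\gamma$, only the normal segments issuing from $G$ contribute to $\int_\Omega\gamma(\varphi)$. By \eqref{jac},
$$
\int_\Omega\gamma(\varphi)\leq\frac{|G|}{\sn^mr_0}\int_0^{r_0}\gamma\sn^m+C\de .
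$$
Comparing with \eqref{steiner} we get $|S\setminus G|\leq C\de$.

Let $p\in G$, $r_0-3\eta\leq t\leq r_0-2\eta$ and $y=\exp_p(-t\nu)$. Then $\varphi(y)=r_0-t$ and $y\in B_{4\eta}(z_i)\setminus B_\eta(z_i)$ for some $i$. For almost all $(p,t)$, \eqref{chi} gives
$$
0\leq\varrho(p)\leq t+d(y,z_i)-r=\chi_{z_i}(y)+C_0\de\leq C(\de+\Pi(y)).
$$
All the principal curvatures at $p$ are at most $\ct(r_0-\eta)$, so $J(p,t)\geq c$. Integrating in $(p,t)$ we obtain $\int_G\varrho\leq C\int_\Omega(\de+\Pi)\leq C\de$. On $S\setminus G$ we use $\varrho\leq2D$.

\emph{Step 4: the remaining estimates.} Let $x\in\overline\Omega$ satisfy $\varrho(x)=M$, and let $s=\min\{M/4,1/2\}$. Then $\varrho\geq M/2$ in $B_{2s}(x)$. By Lemma \ref{ldens}, \eqref{Theta} and Step 3,
$$
cs^n\leq|\Omega\setminus U|+C\big(|S\cap\{\varrho\geq M/2\}|+\de\big)\leq C\de+C\de/M .
$$
Hence $M=o(1)$.

Finally, let $x\in\Omega\setminus U$ satisfy $u(x)>3M$, and let $z_i$ be a center nearest to $x$. Move $x$ by a distance $2M$ away from $z_i$. The new point lies in $\Omega\setminus\overline B_{r+M}(z_i)$, and hence in $\overline B_{r+M}(z_j)$ for some $j\neq i$. By \eqref{usmall} we may apply Lemma \ref{lgap} with $b=3M$, and we find $u(x)\leq CM$.
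\end{proof}

\section{Quantitative estimates at the necks}\label{s5}
We keep the notation of Theorem \ref{tglob}. It remains to estimate $M$.

\begin{theorem}\label{tneck}
If $N=1$, then $M\leq C\de$. If $k<m$, then $M\leq C\omega_k(\de)$ for every $N$.
\end{theorem}

We need three lemmas. The first one already settles the case $N=1$.

\begin{lemma}\label{lfar}
Either $M\leq C\de$, or there is $x_0\in\overline\Omega$ which has two nearest centers and satisfies $\varrho(x_0)\geq M/2$.
\end{lemma}

\begin{proof}
Assume that there is no such point and that $M\geq\de$. Let $z$ be the center nearest to a maximum point of $\varrho$. Let $\Omega'$ be the compact set of the points of $\overline\Omega$ for which $z$ is a nearest center.

Given $y\in B_{M/4}(z)$, let $p$ be a point of $\Omega'$ farthest from $y$, and let $t=d(p,y)$. Then $|t-r-M|\leq M/4$ and $\varrho(p)\geq M/2$. By our assumption $\Omega'$ coincides with $\overline\Omega$ near $p$. Hence $p\in S$, $y=\exp_p(-t\nu)$ and $A\geq(\ct t)I$ at $p$. Since $|t-r_0|\leq CM=o(1)$, Lemma \ref{lalg}(b) gives $|J(p,t)|\leq C(M+e)^m$. By the area formula and \eqref{bad},
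$$
cM^n\leq CM\int_{S\cap\{\varrho\geq M/2\}}(M+e)^m\leq CM(M^{m-1}\de+\de^m).
$$
Therefore $M\leq C\de$.
\end{proof}

Let $Q=\{\varphi\leq\eta\}$. We put $\de_*=\de^{2/m}$ if $m\geq3$, and $\de_*=\de\log(1/\de)$ if $m=2$. Note that $\de\leq\de_*\leq\omega_k(\de)$ when $k<m$.

\begin{lemma}\label{lcore}
We have $Q\subset\bigcup_i\overline B_{\eta+C\de_*}(z_i)$, and $\varrho\leq C\de_*$ on $G$.
\end{lemma}

\begin{proof}
Let $y\in Q\cap B_{4\eta}(z)$, where $z$ is one of the centers, and suppose that $d(y,z)=\eta+a$ with $a>0$. By \eqref{chi}, $a=o(1)$. Since $\varphi(x)\leq\eta+d(x,y)$, we have
$$
\chi_z(x)\geq a-\big[d(z,y)+d(y,x)-d(z,x)\big].
$$
Consider the part of the geodesic ray from $z$ through $y$ on which $3\eta\leq d(z,\cdot)\leq4\eta$. The bracket is nonnegative, vanishes on this segment and has bounded Hessian near it. So $\chi_z\geq a/2$ in the tube $\mathcal T$ of radius $s=c\sqrt a$ around the segment.

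We have $|\mathcal T|\geq cs^m$, and $\mathcal T$ meets every ball of radius $t$ in a set of volume at most $C\min\{t^n,s^mt,s^m\}$. Hence, for every point $x$, the mean value of $d(x,\cdot)^{2-n}$ over $\mathcal T$ is at most $Cs^{2-m}$ if $m\geq3$, and at most $C\log(1/s)$ if $m=2$. Averaging \eqref{chi} over $\mathcal T$ gives $a\leq C\de a^{1-m/2}$ and $a\leq C\de\log(1/a)$, respectively. In both cases $a\leq C\de_*$.

The second claim follows, since every point of $G$ is at distance $r_0-\eta$ from $Q$.
\end{proof}

On $S$ we consider the function $\zeta=d(\cdot,Q)-(r_0-\eta)$. It is nonnegative and vanishes on $G$. Since $\overline B_{\eta-C_0\de}(z_i)\subset Q$, we also have $\zeta\leq\varrho\leq M$. We write $\nabla_S$ for the covariant derivative on $S$.

\begin{lemma}\label{lflux}
We have $\int_ST(\nabla_S\zeta,\nabla_S\zeta)\leq CM\de$.
\end{lemma}

\begin{proof}
Fix $j<k$. Up to a constant, $\zeta$ is the minimum of the functions $d_y=d(\cdot,y)$, $y\in Q$, which form a bounded family in $C^2(S)$. So $\zeta$ is semiconcave. Since $T_j$ is positive and divergence free, $\dv(T_j\nabla_S\zeta)$ is a measure with nonpositive singular part and with density $\tr(T_j\nabla_S^2\zeta)$. This density vanishes a.e. on $G$, because $\zeta=0$ there. At almost every other point $p$, if $y\in Q$ is nearest to $p$,
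$$
\tr(T_j\nabla_S^2\zeta)\leq\tr\big(T_j(\nabla^2d_y-\pa_\nu d_y\,A)\big)\leq C(H_j+|H_{j+1}|).
$$
By \eqref{Theta} and \eqref{bad}, the positive part of the measure has mass at most $C\de$. As $0\leq M-\zeta\leq M$, we conclude that
\[
\int_ST_j(\nabla_S\zeta,\nabla_S\zeta)=\int_S(M-\zeta)\dv(T_j\nabla_S\zeta)\leq CM\de .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{tneck}]
Let $k<m$. We may assume that $M\geq C_1\de_*$, where $C_1$ is a large constant fixed in Step 2. Lemma \ref{lfar} gives a point $x_0$, whose nearest centers we call $z_1$ and $z_2$.

\emph{Step 1: localization.} We use conformal coordinates $x=(x',x_n)$ at the midpoint of the segment $z_1z_2$, with this segment along the $x_n$-axis. The points equidistant from $z_1$ and $z_2$ form the hyperplane $\{x_n=0\}$. Let $d_0=\frac12d(z_1,z_2)-r\in[0,M]$.

Three disjoint balls cannot share a boundary point. By compactness, no point is within distance $c$ of three of the balls $B_r(z_i)$. Hence, in a fixed ball $\{|x|\leq c_1\}$, only $z_1$ and $z_2$ enter the definition of $\varrho$, and the other centers are at distance at least $r+c$. Pythagoras' theorem in the space form gives $x_0=(x_0',0)$ with $|x_0'|\leq C\sqrt M$, and in that ball
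\begin{equation}\label{pyth}
c(d_0+|x'|^2)\leq\varrho(x',0)\leq C(d_0+|x'|^2),\qquad|\varrho(x)-\varrho(x',0)|\leq2|x_n| .
\end{equation}
Since $\varrho\leq M$ on $\overline\Omega$, the set $Z=\overline\Omega\cap\{|x|\leq c_1,\ |x_n|\leq M\}$ is contained in $\{|x'|\leq\ell\}$, where $\ell=C_2\sqrt M$ and $C_2\geq1$.

\emph{Step 2: the touching cylinders.} Let $\alpha\in(0,1/4)$ be a small constant, and set
$$
b=\alpha M,\quad\beta_0=\frac{16\ell}{b},\quad\gamma=\frac m{m-k},\quad\Lambda(\beta)=\int_0^\beta(1+y^2)^{(\gamma-3)/2}dy,\quad\Lambda_0=\Lambda(\beta_0).
$$
The function
$$
t(\beta)=\frac b2\Big(\frac{\Lambda(\beta)}{\Lambda_0}+\frac\beta{\beta_0}\Big)
$$
is an odd increasing diffeomorphism of $[-\beta_0,\beta_0]$ onto $[-b,b]$. Let $\psi$ be the even convex function on $[-b,b]$ with $\psi(0)=0$ and $\psi'=t^{-1}$. Then
$$
\psi(\pm b)=\int_0^{\beta_0}\beta\,t'(\beta)\,d\beta\geq4\ell,\qquad\psi(s)\leq\alpha\sqrt M\ \mbox{ for }|s|\leq s_0:=\frac{\alpha^2M}{16C_2}.
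$$
Let $\mathcal P$ be the set of the pairs $(\theta,s)\in\mathbb S^{m-1}\times[-s_0,s_0]$ with $\theta\cdot x_0'\geq|x_0'|/2$. For $(\theta,s)\in\mathcal P$, let $p$ be a maximum point of
$$
\Phi(x)=\theta\cdot x'-\psi(x_n-s)\quad\mbox{on }Z\cap\{|x_n-s|\leq b\}.
$$
We have $\Phi(x_0)\geq|x_0'|/2-\alpha\sqrt M\geq-\ell$, while $\Phi\leq-3\ell$ where $|x_n-s|=b$. So $|p_n-s|<b$ and $|p_n|\leq2\alpha M<M$. Thus $p$ is a local maximum point of $\Phi$ on $\overline\Omega$, and therefore $p\in S$.

Moreover $|p'|\geq\Phi(p)\geq|x_0'|/2-\alpha\sqrt M$. By \eqref{pyth},
$$
M/2\leq\varrho(x_0)\leq C(d_0+|p'|^2+\alpha^2M)\leq C\varrho(p)+C\alpha M,
$$
with $C$ independent of $\alpha$. We fix $\alpha$ so that $\varrho(p)\geq cM$. Then we fix $C_1$ so large that Lemma \ref{lcore} forces $p\notin G$. Now $\mathcal P$ has measure at least $cM$, and $\beta_0$ is a constant multiple of $M^{-1/2}$.

\emph{Step 3: the Jacobian.} Let $\nu_0$ and $A_0$ be the Euclidean normal and shape operator of $S$. Put $\beta=\psi'(p_n-s)$ and $W=\sqrt{1+\beta^2}$. The first and second order conditions at $p$ read
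\begin{equation}\label{contact}
\nu_0=\frac{(\theta,-\beta)}W,\qquad X_0:=A_0+\lambda\,\xi\otimes\xi\geq0,\qquad\mbox{where }\xi=\frac{(\beta\theta,1)}W,\quad\frac1\lambda=W^3t'(\beta).
\end{equation}
The first identity, together with $s=x_n-t(\beta)$, defines $\theta$, $\beta$ and $s$ as smooth functions on the part of $S$ where $\nu_0$ has this form with $|\beta|<\beta_0$. Let $\mathcal C$ be the set of the points of this part which lie in $Z\setminus G$ and satisfy $X_0\geq0$. By Step 2, the image of $\mathcal C$ under $(\theta,s)$ contains $\mathcal P$.

On $S$ we have $d\nu_0=W^{-1}d\theta-W^{-2}\xi\,d\beta$ and $dx_n(v)=W^{-1}\xi\cdot v$. Hence, for a tangent vector $v$,
$$
d\theta(v)=W\big(X_0v-(X_0v\cdot\xi)\xi\big),\qquad ds(v)=\frac{X_0v\cdot\xi}{\lambda W}.
$$
The Jacobian of $(\theta,s)$ is therefore $\mathcal J=W^{m-2}\lambda^{-1}\det X_0$.

Write $g=\varpi^2dx^2$. Then $A_0=\varpi A-(\pa_{\nu_0}\log\varpi)I\leq I+\varpi A$ and $1/2\leq\varpi\leq2$ on $Z$. So Lemma \ref{lalg}(a) applies, and on $\mathcal C$
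$$
\mathcal J\leq CW^{m-2}\lambda^{-1}\Theta+CW^m\lambda^{m-k}\,T(\nabla_Sx_n,\nabla_Sx_n).
$$
By the definition of $t$,
$$
\frac1\lambda=\frac b2\Big(\frac{W^\gamma}{\Lambda_0}+\frac{W^3}{\beta_0}\Big).
$$
Since $W\leq2\beta_0$ and $\Lambda_0\geq c\beta_0^{\gamma-2}$, we get $\lambda^{-1}\leq Cb\beta_0^2\leq C$. Since $\gamma(m-k)=m$, we also get $W^m\lambda^{m-k}\leq(2\Lambda_0/b)^{m-k}$. The area formula now gives
\begin{equation}\label{abp}
cM\leq CM^{1-m/2}\int_{\mathcal C}\Theta+C\Big(\frac{\Lambda_0}M\Big)^{m-k}\int_{\mathcal C}T(\nabla_Sx_n,\nabla_Sx_n).
\end{equation}

\emph{Step 4: conclusion.} As $\mathcal C\subset S\setminus G$, \eqref{Theta} and \eqref{bad} give $\int_{\mathcal C}\Theta\leq C\de$.

Let $p\in\mathcal C$ be a point of differentiability of $\zeta$, and let $y\in Q$ be nearest to $p$, so that $\nabla_S\zeta=\nabla_Sd(\cdot,y)$ at $p$. By Lemma \ref{lcore}, for some $i$,
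$$
r\leq d(p,z_i)\leq d(p,y)+d(y,z_i)\leq r+CM .
$$
In particular $i\in\{1,2\}$. We apply \eqref{taylor} to $\Xi=d(\cdot,y)+d(y,z_i)-d(\cdot,z_i)$. It shows that the gradients of $d(\cdot,y)$ and $d(\cdot,z_i)$ at $p$ differ by $O(\sqrt M)$. The latter gradient equals $\pm\nabla x_n$ at the origin, and $|p|\leq C\sqrt M$. Hence $\nabla_Sx_n=\pm\nabla_S\zeta+O(\sqrt M)$ at $p$. By Lemma \ref{lflux},
$$
\int_{\mathcal C}T(\nabla_Sx_n,\nabla_Sx_n)\leq2\int_ST(\nabla_S\zeta,\nabla_S\zeta)+CM\int_{\mathcal C}\Theta\leq CM\de .
$$
By \eqref{abp}, either $M\leq C\de^{2/m}\leq C\omega_k(\de)$, or
$$
M\leq C\Lambda_0\,\de^{1/(m-k)} .
$$
If $k<m/2$, then $\gamma<2$ and $\Lambda_0\leq C$. If $k=m/2$, then $\gamma=2$ and $\Lambda_0\leq C\log(1/M)\leq C\log(1/\de)$. If $k>m/2$, then $\gamma>2$ and $\Lambda_0\leq CM^{1-\gamma/2}$, so that $M^{m/2}\leq C\de$. In every case $M\leq C\omega_k(\de)$.
\end{proof}

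\section{Proof of the main results}\label{s6}

\begin{proof}[Proof of Theorem \ref{main}]
We approximate $S$ in $C^2$ by smooth hypersurfaces, which satisfy the hypotheses with $2\de$ in place of $\de$. Since $N\leq C$, the conclusions pass to the limit along a subsequence. So we may assume that $S$ is smooth.

With $R=r+M$, Theorem \ref{tglob} gives \eqref{incl}, \eqref{linear} and $d_{\mathcal H}(S,\pa U)\leq CM$. By Theorem \ref{tneck}, it only remains to show that $N=1$ when $k=m$. In this case $A>0$ everywhere, and $\Omega$ is convex by Hadamard's theorem (see \cite{dCW} for $K\neq0$). If $N\geq2$, convexity gives $u\geq c$ on the segment $z_1z_2$. But this segment meets $\pa B_r(z_1)$, where $u\leq CM=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{main2}]
Case (a) follows from \eqref{linear}, and case (c) has just been proved. In case (b) let $\rho=C'\omega_k(\de)$. By \eqref{incl} and \eqref{haus}, $u<\rho$ on $\Omega\setminus U$ if $C'$ is large. The centers $\exp_p(-\rho\nu)$ of the touching balls form a connected set on which $u=\rho$. This set lies in $U$, and hence in a single ball, say $B_r(z_1)$. Then $S$, and with it $\Omega$, lies in $B_{r+\rho}(z_1)$. Since $\rho=o(1)$, there is no room for a second ball.
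\end{proof}

\begin{proof}[Proof of Proposition \ref{sharp}]
We join two spheres by a neck of Delaunay type. In Fermi coordinates around a geodesic through $\oo$, with $t=0$ at $\oo$, the metric is $ds^2+\cs^2s\,dt^2+\sn^2s\,g_{\mathbb S^{m-1}}$. Consider a rotation hypersurface $t=\psi(s)$, as the boundary of $\{t>\psi(s)\}$, and write
\begin{equation}\label{prof}
\psi'=\frac{y}{\cs s\,\sqrt{1-y^2}},\qquad y=\frac{\lambda}{\ct s}.
\end{equation}
Its principal curvatures are $\lambda$, with multiplicity $m-1$, and $\lambda+\lambda'/\ct s$ (see \cite{dCD}). Hence
\begin{equation}\label{first}
H_j=\frac{(\lambda^j\sn^m)'}{(\sn^m)'} .
\end{equation}
The choice $\lambda\equiv h$ gives the profile $\psi_0$ of a sphere of radius $r_0$, normalized by $\psi_0(0)=0$.

The function $\Gamma(\lambda)=\lambda^k-h^{k-l}\lambda^l$ vanishes at $h$ and has positive derivative on $[h,\infty)$. The function $Y(s)=\Gamma(\ct s)\sn^ms$ is asymptotic to $s^{m-k}$ as $s\to0$. Fix $s_1<r_0/3$ so small that $Y'/Y\geq1/(2s)$ and $\Gamma(\ct s)\geq\frac12\ct^ks$ on $(0,3s_1]$. Fix a smooth cut-off function $0\leq\chi\leq1$, equal to $1$ on $[0,s_1]$ and to $0$ on $[2s_1,\infty)$. For small $b>0$ define $a$, and $\lambda\geq h$ on $[a,3s_1]$, by
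$$
Y(a)=b,\qquad\Gamma(\lambda)\sn^m=b\chi .
$$
Then $a$ is comparable to $b^{1/(m-k)}$, $y(a)=1$, and
$$
1-y\geq\frac1{2k}\Big(1-\frac{Y(a)}{Y(s)}\Big)\geq c\Big(1-\frac as\Big).
$$
Let $\psi$ solve \eqref{prof} with $\psi(a)=0$. Since $1-y$ has a simple zero at $a$, the graphs $t=\pm\psi(s)$ join smoothly. For $s\geq2s_1$ we have $\psi=\psi_0+d_0$ with $d_0$ constant, and the last inequality shows that $d_0\to0$ as $b\to0$.

We have $\psi'-\psi_0'\geq cs(\lambda-h)\geq0$, and $\lambda-h\geq cb^{1/k}s^{-m/k}$ for $s\leq cb^{1/m}$. Therefore
$$
d_0\geq cb^{1/k}\int_a^{cb^{1/m}}s^{1-m/k}\,ds-Ca^2\geq c\,\omega_k(b).
$$
We complete the neck with the spheres of radius $r_0$ centered on the axis at $t=\pm(r_0+d_0)$. For small $b$ this gives a smooth, closed, connected, embedded hypersurface $S\subset B_D(\oo)$.

By \eqref{first}, $H_k=h^{k-l}H_l$ on the part of the neck where $s\leq s_1$. There
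$$
H_l=\frac{(k-l)\lambda^{k+l}}{k\lambda^k-lh^{k-l}\lambda^l}>0,
$$
so $H_k>0$ and $\HS=h$. On the rest of $S$ all the principal curvatures are $h+O(b)$. Thus \eqref{hyp} holds with $\de=Cb$.

Let $U$ be as in the statement. As $b\to0$, $\overline\Omega$ tends to the union of two tangent balls of radius $r_0$. So, for small $b$, each ball of $U$ contains the center of one of the two spheres, and there are at most two balls. Also $r\leq r_0$, since $\Omega\subset\{s\leq r_0\}$.

Suppose that $d(\cdot,U)<d_0/2$ on $S$. The two poles of $S$, at $t=\pm(2r_0+d_0)$, are then within $d_0/2$ of two different balls. Hence every point of $U$ is within $2r_0+d_0/2$ of a pole. But the points of $S\cap\{t=0\}$ are at distance at least $2r_0+d_0$ from both poles, which is a contradiction. So $\max_Sd(\cdot,U)\geq d_0/2\geq c\,\omega_k(\de)$.
\end{proof}

\begin{remark}\label{rem}{\em
Let $S$ be the normal graph of $bf$ over $\pa B_{r_0}$, where $f\neq0$ is a spherical harmonic of degree two and $b>0$ is small. Then \eqref{hyp} holds with $\de=Cb$, and the volume and the area differ from those of the ball by $O(b^2)$. Since $f$ is even and changes sign, an inscribed ball has radius at most $r_0-cb$, and a circumscribed ball has radius at least $r_0+cb$. So the linear rate is optimal for each term of \eqref{linear}, and for $R-r$ when $N=1$.}
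\end{remark}

\section*{List of symbols}
\noindent $m=n-1$; $h=\ct r_0$ is the reference curvature; $e=|\HS-h|$.

\noindent $q_z=\Psi(d(z,\cdot))$ and $V=1-Kq_\oo$; see \eqref{q}.

\noindent $\nu$, $A$ and $T_j$ are the outer normal, the shape operator and the Newton tensors of $S$.

\noindent $\Theta=e^m+H_0+\dots+H_{k-1}$ and $T=T_0+\dots+T_{k-1}$.

\noindent $u=d(\cdot,S)$, $\varphi=(r_0-u)_+$, $w=\Psi(\varphi)$ and $\mu=\Delta w+nKw-n$.

\noindent $\tau(p)$ is the radius of the largest interior ball at $p$; $J$ is the Jacobian \eqref{jac}.

\noindent $\eta$, $\Pi$ and $\chi_z$ are defined in Section \ref{s3}, and $\de_*$ and $\zeta$ in Section \ref{s5}.

\noindent $G=\{\tau\geq r_0-\eta\}\subset S$ and $Q=\{\varphi\leq\eta\}\subset\Omega$.

\noindent $U=\bigcup_iB_r(z_i)$, $\varrho=\min_id(\cdot,z_i)-r$ and $M=\max_{\overline\Omega}\varrho=R-r$.

\end{document}
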